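\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{theoremA}{Theorem}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Potentials, path partitions and orthogonal colourings]
{Potentials, path partitions and orthogonal colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berge conjectured that every path partition of minimum $k$-norm in a digraph
admits an orthogonal partial $k$-colouring. We prove the conjecture for all $k$
under the assumption that every path of the partition which meets a directed
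cycle has at most $k+2$ vertices. No bound on the longest path of the digraph is
required. The colouring is built from dual solutions of flow problems on acyclic
subdigraphs. We also obtain the corresponding case of the conjecture of Aharoni,
Hartman and Hoffman on path packs.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{B} Berge proposed an extension of the Greene--Kleitman theorem
\cite{GK} from posets to arbitrary digraphs. Its numerical consequence, known as
Linial's conjecture \cite{L2}, was recently proved by Lei, Shi and Yang
\cite{LSY}. Their argument does not give the statement of Berge, which concerns
a prescribed optimal partition. In this paper we prove Berge's conjecture for
partitions whose paths have at most $k+2$ vertices, and for a somewhat larger
class. The general conjecture remains open. We now give the precise statements.

Let $D=(V,E)$ be a finite digraph without loops and parallel arcs. All paths and
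cycles are directed. We write $|P|$ for the number of vertices of a path $P$ and
$\lambda(D)$ for the maximum of $|P|$. A \emph{path partition} is a family $\cP$
of disjoint paths covering $V$. For a positive integer $k$ it is called
\emph{$k$-optimal} if it minimizes the \emph{$k$-norm}
\[
\sum_{P\in\cP}\min(|P|,k).
\]
A \emph{partial $k$-colouring} consists of $k$ disjoint, possibly empty, stable
sets. It is \emph{orthogonal} to $\cP$ if every $P\in\cP$ meets $\min(|P|,k)$ of
these sets. Berge's conjecture says that every $k$-optimal path partition has an
orthogonal partial $k$-colouring.

The case $k=1$ is the Gallai--Milgram theorem \cite{GM,L1}, and the case
$k\ge\lambda(D)$ goes back to Gallai and Roy \cite{G,R}. The conjecture also
holds for $k=2$ \cite{BH1}, for $k\ge\lambda(D)-3$ \cite{H} (see also
\cite{BH2}), for acyclic digraphs \cite{AHH,C} and for several other classes of
digraphs (see \cite{SLSL}). If one restricts only the given partition, then the
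conjecture is known when all its paths have at most $k$ vertices \cite{B} and
when all of them have at least $k$ vertices \cite{AH}. Our main theorem allows
short and long paths to occur together.

\begin{theoremA}\label{thm:A}
Let $\cP$ be a $k$-optimal path partition of a digraph $D$. Assume that every
path of $\cP$ which meets a cycle of $D$ has at most $k+2$ vertices. Then $D$
has a partial $k$-colouring orthogonal to $\cP$.
\end{theoremA}

Theorem \ref{thm:A} contains the acyclic case, the case of \cite{B} just
mentioned and the case $k\ge\lambda(D)-2$. Unlike the result of \cite{H}, it
allows $\lambda(D)-k$ to be arbitrarily large (see Example \ref{ex:scope}).

Aharoni, Hartman and Hoffman \cite{AHH} stated a companion conjecture. A
\emph{pack} is a family of disjoint paths. A pack $\cQ$ of $m$ paths is
\emph{optimal} if no pack of at most $m$ paths covers more vertices. A proper
colouring of $D$ is \emph{orthogonal} to $\cQ$ if every colour class $C$ meets
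$\min(|C|,m)$ paths of $\cQ$. The conjecture predicts such a colouring for every
optimal pack. The known cases include acyclic digraphs \cite{AHH}, packs
containing a one-vertex path \cite{HSH} and $m\ge\lfloor |V|/3\rfloor$
\cite{LSY}. We prove the following.

\begin{theoremA}\label{thm:B}
Let $\cQ$ be an optimal pack in $D$ and let $k=\lambda(D-V(\cQ))$. Assume that
every path of $\cQ$ which meets a cycle of $D$ has at most $k+2$ vertices. Then
$D$ has a proper colouring orthogonal to $\cQ$.
\end{theoremA}

We work with the flow model of Frank \cite{F}, which was applied to these
problems in \cite{BH2,H,LSY}. Duality gives an integer potential for every
acyclic subdigraph containing the given paths. A potential defines a colouring
which meets the paths as required, but an arc outside the subdigraph may be
monochromatic. As in the proof of Gallai and Milgram, such an arc can be repaired
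by moving a colour to an earlier vertex of a path. The difficulty is that one
repair may undo another. Our main step is to find a potential for which the
relation ``repairing $e$ disturbs the repair of $f$'' has no cycles. All the
monochromatic arcs can then be removed at once.

The paper consists of four sections. In Section \ref{sec:pot} we define the
potentials and prove two lemmas about them. In Section \ref{sec:conf} we
construct a potential without monochromatic arcs. Section \ref{sec:part} contains
the flow argument and the proof of Theorem \ref{thm:A}. In Section
\ref{sec:pack} we treat packs and prove Theorem \ref{thm:B}.

\section{Potentials}\label{sec:pot}
In this section we attach a system of linear inequalities to every acyclic set
of arcs containing a given pack. An arc $uv$ has tail $u$ and head $v$. For a set
of arcs $A$ and an arc $e$ we write $A+e$ for $A\cup\{e\}$.

\subsection{The setup}
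Throughout Sections \ref{sec:pot} and \ref{sec:conf} we fix the following data:
\begin{itemize}
\item a digraph $D=(V,E)$ without cycles of length two;
\item a pack $\cQ$ in $D$, whose set of uncovered vertices is denoted by $R$;
\item an acyclic set $H$ of arcs of $D[R]$;
\item an integer $k\ge 0$ and $k'\in\{k,\infty\}$.
\end{itemize}
A path of $\cQ$ is called \emph{cyclic} if it meets a cycle of $D$. Let $W$ be
the set of vertices of the cyclic paths. Thus every cycle of $D$ lies in
$W\cup R$. We write $w\preceq v$ if $w$ and $v$ lie on the same path of $\cQ$ and
$w$ either equals or precedes $v$.

Let $A_0$ consist of the arcs of the paths of $\cQ$, the arcs of $H$ and all
arcs whose heads lie on non-cyclic paths. The arcs of the last kind lie on no
cycle, so $A_0$ is acyclic. A set $A$ with $A_0\subset A\subset E$ is called
\emph{admissible} if it is acyclic.

We introduce nodes $\sigma$, $\tau$ and $v^-$, $v^+$ for $v\in V$. For every path
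$v_1\dots v_n$ of $\cQ$ we make the identifications
\begin{equation}\label{eq:ident}
v_1^-=\sigma,\qquad v_i^+=v_{i+1}^-\quad (1\le i<n),\qquad v_n^+=\tau.
\end{equation}
For $A\subset E$ let $\Gamma(A)$ be the directed graph on these nodes with the
following edges, each carrying an integer \emph{gain}:
\begin{itemize}
\item $u^+\to v^-$ of gain $0$ for every $uv\in A$;
\item $v^+\to v^-$ of gain $-1$ for every $v\in V$;
\item $v^-\to v^+$ of gain $1$ for every $v\in R$;
\item $\sigma\to p$ and $p\to\tau$ of gain $0$ for every node $p$;
\item $\sigma\to\tau$ of gain $k$ and, if $k'=k$, also $\tau\to\sigma$ of gain
$-k$.
\end{itemize}
We use the words vertex and arc for $D$, and node and edge for $\Gamma(A)$. The
arcs of the paths of $\cQ$ give loops in $\Gamma(A)$.

An \emph{$A$-potential} is an integer function $x$ on the nodes such that
$x(\sigma)=0$ and $x(q)\ge x(p)+g$ for every edge $p\to q$ of $\Gamma(A)$ of gain
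$g$. An edge is \emph{$x$-tight} if equality holds, and a walk is $x$-tight if
all its edges are. We say that $x$ \emph{satisfies} an arc $uv\in E$ if
$x(u^+)\le x(v^-)$. We make two standing assumptions.
\begin{itemize}
\item[(H1)] For every admissible set $A$ there exists an $A$-potential.
\item[(H2)] Every cyclic path has at most $k+2$ vertices.
\end{itemize}

Let $A$ be admissible. By (H1), no closed walk in $\Gamma(A)$ has positive gain.
Hence there is a least $A$-potential $x_A$, whose value at $p$ is the maximal
gain of a walk from $\sigma$ to $p$. Every node is reached from $\sigma$ by an
$x_A$-tight walk. The pointwise maximum of two $A$-potentials is again an
$A$-potential.

Along a path of $\cQ$ a potential starts at $0$, ends at $x(\tau)\ge k$ and
increases by at most one at each vertex. Therefore (H2) gives, for the $i$-th
vertex $v$ of a cyclic path and any potential $x$,
\begin{equation}\label{eq:bounds}
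x(v^-)\ge i-3,\qquad x(v^+)\ge i-2.
\end{equation}

\subsection{Colours}
For a potential $x$ we set
\[
\mu_x(v)=\max_{w\preceq v}x(w^-)\quad (v\notin R),\qquad
\mu_x(v)=x(v^-)\quad (v\in R).
\]
A vertex $v$ is \emph{$x$-active} if $x(v^+)>\mu_x(v)$. In this case
\[
x(v^+)=x(v^-)+1=\mu_x(v)+1,
\]
and we call this number the \emph{colour} of $v$. All vertices of $R$ are active.
An \emph{$x$-conflict} is an arc of $D$ whose ends are active and have the same
colour. For a conflict $uv$ one has $x(u^+)=x(v^-)+1$, so $x$ does not satisfy
it.

A vertex $v$ is \emph{$x$-hidden} if $v\in W$ and $x(v^+)<\mu_x(v)$. An
$A$-potential $x$ is called \emph{clean} if no arc of $A\setminus A_0$ has an
$x$-hidden tail. When we say that $x_A$ is clean, we regard it as an
$A$-potential.

\begin{lem}\label{lem:acyclic}
Let $A$ be admissible, let $x$ be a clean $A$-potential and let $B\subset E$.
\begin{itemize}
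\item[(a)] Assume that every arc of $B$ is satisfied by $x$, has an $x$-active
head and has a tail which is not $x$-hidden. Then $A\cup B$ is admissible.
\item[(b)] Assume that $B$ consists of $x$-conflicts. Then every cycle in
$A\cup B$ is contained in $B$. In particular, $A\cup B$ is admissible if
$|B|\le 2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $C$ be a cycle in $A\cup B$ and let $ww'$ be an arc of $C$. There are three
possibilities.

If $ww'$ is an arc of a path of $\cQ$, then
$\mu_x(w')=\max(\mu_x(w),x(w^+))$.

Let $ww'$ be any other arc satisfied by $x$. Since $C$ lies in $W\cup R$, either
$w\in R$, or $w\in W$ and $ww'\notin A_0$. In the second case $w$ is not hidden.
So in both cases
\[
\mu_x(w')\ge x(w'^-)\ge x(w^+)\ge\mu_x(w).
\]

Finally, if $ww'$ is a conflict from $B$, then $\mu_x(w')=\mu_x(w)$.

It follows that $\mu_x$ is constant on $C$. In the first two cases the inequality
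$\mu_x(w')\ge\mu_x(w)$ is strict if $w$ is active. Hence every arc of $C$ with an
active tail is a conflict from $B$. As $A$ is acyclic, $C$ contains an arc of
$B$, and the head of this arc is active. In case (a) we get a contradiction. In
case (b) the next arc of $C$ also belongs to $B$, and by repeating the argument
we obtain $C\subset B$. The last claim holds because all cycles of $D$ have at
least three arcs.
\end{proof}

\begin{lem}\label{lem:hidden}
Let $A$ be admissible and let $u$ be $x_A$-hidden. Then some arc of
$A\setminus A_0$ has a head $w\preceq u$ with $x_A(w^-)>x_A(u^+)$.
\end{lem}
\begin{proof}
Let $w$ be the last vertex such that $w\preceq u$ and $x_A(w^-)>x_A(u^+)$. Then
$x_A(w^-)>0$, so $w^-\ne\sigma$. Also $w^-\ne\tau$ by \eqref{eq:ident}. Some tight
edge which is not a loop enters $w^-$. It is not the edge $\sigma\to w^-$, since
$x_A(w^-)>0$. It is not the edge $w^+\to w^-$ either, since then
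$x_A(w^+)>x_A(u^+)$, so $w\ne u$ and the successor of $w$ contradicts the choice
of $w$. Hence the edge comes from an arc of $A$ with head $w$ which is not an arc
of a path of $\cQ$. Since $w\in W$, this arc is not in $A_0$.
\end{proof}

\section{Conflicts}\label{sec:conf}
In this section we construct a potential without conflicts. We first choose an
admissible set by two maximality conditions, and then raise its least potential
by one on a suitable set of nodes.

\subsection{Frames}
Let $F$ be admissible. An arc $uv\in F$ is \emph{rigid} in $F$ if there is an
integer $\ell$ such that $x(u^+)=x(v^-)=\ell$ for all $F$-potentials $x$. We call
$F$ a \emph{frame} if all arcs of $F\setminus A_0$ are rigid in $F$ and $x_F$ is
clean. The set $A_0$ is a frame. From now on $F$ denotes a fixed frame which is
maximal with respect to inclusion.

\begin{lem}\label{lem:frame}
Let $A'\supset F$ be admissible and let $z$ be a clean $A'$-potential. Let
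$uv\in E\setminus A'$, where $v$ is the $i$-th vertex of a cyclic path. Assume
that
\begin{itemize}
\item $A'+uv$ is admissible;
\item $u$ is not $z$-hidden and $z(u^+)\ge i-1$;
\item $\Gamma(A')$ contains a $z$-tight walk from $\sigma$ to $u^+$.
\end{itemize}
Then $z(v^+)=x_{A'+uv}(v^+)=i-2$.
\end{lem}
\begin{proof}
Let $F'$ be obtained from $F$ by adding $uv$ and the arcs of $A'$ whose edges
occur in the given walk. Then $F'\subset A'+uv$, so $F'$ is admissible. We
continue the walk by the edge $u^+\to v^-$ and return to $\sigma$ along the $i-1$
edges $w^+\to w^-$, where $w$ runs over the vertices preceding $v$. This is a
closed walk in $\Gamma(F')$ of gain $z(u^+)-(i-1)\ge 0$. By (H1) its gain is zero,
and therefore it is tight for every $F'$-potential. So every $F'$-potential
agrees with $z$ on the given walk and takes the value $i-1$ at $v^-$.

The arcs of $F\setminus A_0$ are rigid in $F$, and $z$ is an $F$-potential. We
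conclude that every arc $f=ab$ of $F'\setminus A_0$ is rigid in $F'$ and that
\begin{equation}\label{eq:agree}
x_{F'}(a^+)=z(a^+),\qquad x_{F'}(b^-)=z(b^-)\ \text{ if } f\ne uv.
\end{equation}

By the maximality of $F$, the potential $x_{F'}$ is not clean. Let $t$ be an
$x_{F'}$-hidden tail of an arc of $F'\setminus A_0$. Lemma \ref{lem:hidden} gives
an arc $e\in F'\setminus A_0$ with a head $w\preceq t$ such that
$x_{F'}(w^-)>x_{F'}(t^+)$. By our assumptions $t$ is not $z$-hidden, so
\eqref{eq:agree} forces $e=uv$. Thus $v\preceq t$ and $x_{F'}(t^+)<i-1$. By
\eqref{eq:bounds} this is only possible if $t=v$ and $x_{F'}(v^+)=i-2$.

We have shown that $v$ is the tail of an arc of $F'\setminus A_0$. Hence
$z(v^+)=i-2$ by \eqref{eq:agree}. By rigidity the $F'$-potential $x_{A'+uv}$ takes
the same value at $v^+$.
\end{proof}

\subsection{The base potential}
We treat the vertices of $R$ by choosing a maximal acyclic set of arcs, in the
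spirit of \cite{G,R}. Let $G\supset F$ be a maximal admissible set such that all
arcs of $G\setminus F$ have heads in $R$ and $x_G$ is clean. For the rest of this
section we put
\[
x=x_G.
\]
Let $B$ be the set of all arcs of $D$ which are satisfied by $x$, have an
$x$-active head and have a tail which is not $x$-hidden. We set
\[
A=G\cup B.
\]
By Lemma \ref{lem:acyclic}(a) the set $A$ is admissible. Moreover, $x=x_A$, this
$A$-potential is clean, and every arc of $A\setminus F$ has an $x$-active head.

\begin{lem}\label{lem:nohide}
Let $A'\supset G$ be admissible. Assume that every $w\in W$ which is the head of
an arc of $A'\setminus F$ is $x$-active and satisfies $x_{A'}(w^-)\le x(w^-)+1$.
Then every $x_{A'}$-hidden vertex is $x$-hidden.
\end{lem}
\begin{proof}
Let $u$ be $x_{A'}$-hidden. By Lemma \ref{lem:hidden} there is an arc
$e\in A'\setminus A_0$ with a head $w\preceq u$ such that
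\[
x_{A'}(w^-)>x_{A'}(u^+)\ge x(u^+).
\]
If $e\in F$, then $x(w^-)=x_{A'}(w^-)$ by rigidity, so $u$ is $x$-hidden. If
$e\notin F$, then $x(w^+)=x(w^-)+1>x(u^+)$. Hence $w\ne u$, and the successor
$w'\preceq u$ of $w$ satisfies $x(w'^-)>x(u^+)$. Again $u$ is $x$-hidden.
\end{proof}

\begin{lem}\label{lem:heads}
Let $z$ be a clean $A$-potential with $x\le z\le x+1$ and let $uv$ be a
$z$-conflict. Then $u$ is not $x$-hidden and $v\in W$.
\end{lem}
\begin{proof}
The first claim follows from
\[
x(u^+)\ge z(u^+)-1=\mu_z(u)\ge\mu_x(u).
\]
The arc $uv$ is not satisfied by $z$, so it is not in $A$. In particular, $v$
does not lie on a non-cyclic path. Suppose that $v\in R$. By Lemma
\ref{lem:acyclic}(b) the set $A+uv$ is admissible, and hence so is $G'=G+uv$. All
arcs of $G'\setminus F$ have heads in $R$, and no arc of $G'\setminus A_0$ has an
$x$-hidden tail. By Lemma \ref{lem:nohide} the potential $x_{G'}$ is clean. This
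contradicts the maximality of $G$.
\end{proof}

\subsection{Ordering the conflicts}
Let $\cC$ be the set of $x$-conflicts. By Lemma \ref{lem:heads} their heads lie
in $W$. By Lemma \ref{lem:acyclic}(b) the set $A+e$ is admissible for every
$e\in\cC$. For $e=uv\in\cC$ let $S(e)$ be the set of nodes reached from $v^-$ by
$x$-tight walks in $\Gamma(A)$; in particular, $v^-\in S(e)$. We put
\[
z_e=x+\one_{S(e)}.
\]

\begin{lem}\label{lem:raise}
Let $e=uv\in\cC$. Then $u^+\notin S(e)$ and $z_e=x_{A+e}$. Every $z_e$-hidden
vertex is $x$-hidden.
\end{lem}
\begin{proof}
An $x$-tight walk from $v^-$ to $u^+$ has gain $x(u^+)-x(v^-)=1$. Together with
the edge $u^+\to v^-$ it would form a closed walk of positive gain in
$\Gamma(A+e)$. Hence $u^+\notin S(e)$. Since $u^+$ is reached from $\sigma$ by an
$x$-tight walk, also $\sigma\notin S(e)$.

No $x$-tight edge of $\Gamma(A)$ leaves $S(e)$, so $z_e$ is an $A$-potential. It
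also satisfies $e$. Any $(A+e)$-potential is at least $x$ everywhere. It is
therefore at least $x+1$ at $v^-$, and hence on all of $S(e)$. Thus
$z_e=x_{A+e}$. The last claim follows from Lemma \ref{lem:nohide}.
\end{proof}

For $e,f\in\cC$ we write $e\rightsquigarrow f$ if $t^+\in S(e)$, where $t$ is the
tail of $f$. The following proposition is the main step of the proof.

\begin{prop}\label{prop:order}
The relation $\rightsquigarrow$ has no cycles.
\end{prop}
\begin{proof}
Suppose the contrary and take a shortest cycle
\[
e_1\rightsquigarrow e_2\rightsquigarrow\dots\rightsquigarrow e_r
\rightsquigarrow e_1,
\]
with indices read modulo $r$. By Lemma \ref{lem:raise} one has $r\ge 2$. By
minimality, $e_a\rightsquigarrow e_b$ holds only for $b=a+1$. We first show that
$e_1,\dots,e_r$ are the consecutive arcs of a cycle of $D$.

Let us join the edges of $e_1,\dots,e_r$ by the $x$-tight walks which witness the
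relations $e_a\rightsquigarrow e_{a+1}$. We get a closed walk in
$\Gamma(A\cup\{e_1,\dots,e_r\})$. Its gain is $r$, because $x$ drops by one along
the edge of every conflict. By (H1) the set $A\cup\{e_1,\dots,e_r\}$ contains a
cycle $C$. By Lemma \ref{lem:acyclic}(b) all arcs of $C$ are among
$e_1,\dots,e_r$.

Let $e_a$ and $e_b$ be consecutive arcs of $C$, so that the head $w$ of $e_a$ is
the tail of $e_b$. The relation $e_{b-1}\rightsquigarrow e_b$ means that
$w^+\in S(e_{b-1})$. As $w$ is $x$-active, the edge $w^+\to w^-$ is $x$-tight.
Hence $w^-\in S(e_{b-1})$ and so $S(e_a)\subset S(e_{b-1})$. This gives
$e_{b-1}\rightsquigarrow e_{a+1}$, and therefore $b=a+1$. It follows that
$C=e_1e_2\dots e_r$.

Now write $e_2=uv$ and let $v$ be the $i$-th vertex of its cyclic path. We apply
Lemma \ref{lem:frame} to $A'=A+e_1$, $z=z_{e_1}$ and the arc $e_2$. The set
$A''=A'+e_2$ is admissible by Lemma \ref{lem:acyclic}(b). By Lemma
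\ref{lem:raise}, $z=x_{A'}$ is clean and $u$ is not $z$-hidden. The required tight
walk exists because $z$ is the least $A'$-potential. Finally,
$e_1\rightsquigarrow e_2$ and \eqref{eq:bounds} give
\[
z(u^+)=x(u^+)+1=x(v^+)+1\ge i-1.
\]
So Lemma \ref{lem:frame} yields $x_{A''}(v^+)=i-2$.

On the other hand, $v$ is the tail of $e_3$, so $v^+\in S(e_2)$. Thus $\Gamma(A)$
contains a walk from $v^-$ to $v^+$ of gain $x(v^+)-x(v^-)=1$. We obtain
\[
x_{A''}(v^+)>x_{A''}(v^-)\ge x_{A''}(u^+)\ge z(u^+)\ge i-1,
\]
which is a contradiction.
\end{proof}

\subsection{Removing the conflicts}
We can now construct the desired potential.

\begin{thm}\label{thm:main}
Under the assumptions {\rm (H1)} and {\rm (H2)} there exists an $A_0$-potential
without conflicts.
\end{thm}
\begin{proof}
We use the standard construction of a kernel in an acyclic digraph. By
Proposition \ref{prop:order} the elements of $\cC$ can be listed so that $e$
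precedes $f$ whenever $e\rightsquigarrow f$. We go through the list and put $f$
into a set $K$ unless $e\rightsquigarrow f$ for some $e$ already in $K$. Let
\[
S=\bigcup_{e\in K}S(e),\qquad z=x+\one_S.
\]
By construction, for every $f\in\cC$ with tail $t$ one has
\begin{equation}\label{eq:kernel}
f\in K\quad\Longleftrightarrow\quad t^+\notin S.
\end{equation}

The function $z$ is the pointwise maximum of $x$ and the functions $z_e$,
$e\in K$. Hence it is an $A$-potential. By \eqref{eq:kernel} it satisfies all arcs
of $K$. A $z$-hidden vertex is hidden for one of the functions over which the
maximum is taken, so it is $x$-hidden by Lemma \ref{lem:raise}. Therefore $z$ is a
clean $A$-potential, and also a clean $(A+e)$-potential for every $e\in K$.

We claim that every node $p$ is reached from $\sigma$ by a $z$-tight walk in
$\Gamma(A')$, where $A'=A$ or $A'=A+e$ with $e\in K$. If $p\notin S$, then an
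$x$-tight walk from $\sigma$ to $p$ in $\Gamma(A)$ avoids $S$, since no $x$-tight
edge leaves $S$. So this walk is $z$-tight. Now let $p\in S(e)$ with $e=ab\in K$.
By \eqref{eq:kernel} and the previous case, $a^+$ is reached by a $z$-tight walk
in $\Gamma(A)$. We continue it by the edge $a^+\to b^-$ and by an $x$-tight walk
from $b^-$ to $p$, which stays inside $S$. All these edges are $z$-tight, and the
claim follows.

Suppose that $uv$ is a $z$-conflict. By Lemma \ref{lem:heads}, $u$ is not
$x$-hidden and $v$ lies on a cyclic path. Let $v$ be its $i$-th vertex. Then
$z(u^+)=z(v^+)\ge i-2$ by \eqref{eq:bounds}.

First assume that $z(v^+)\ge i-1$. Take the set $A'$ given by the claim for
$p=u^+$. The set $A'+uv$ is admissible by Lemma \ref{lem:acyclic}(b), applied to
$z$. The vertex $u$ is $z$-active and so is not $z$-hidden. Thus Lemma
\ref{lem:frame} applies and gives $z(v^+)=i-2$, a contradiction.

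Now assume that $z(v^+)=i-2$, so that $z(v^-)=i-3$. Since $x\le z$, the bounds
\eqref{eq:bounds} show that $x$ and $z$ agree at $v^-$ and $v^+$. As
$\mu_x\le\mu_z$, the vertex $v$ is $x$-active. If $u^+\in S$, then
$x(u^+)=i-3=x(v^-)$ and hence $uv\in B\subset A$. If $u^+\notin S$, then $u$ is
$x$-active of colour $i-2$. Hence $uv\in\cC$, and $uv\in K$ by \eqref{eq:kernel}.
In both cases $z$ satisfies $uv$, which is impossible for a $z$-conflict.
\end{proof}

\begin{cor}\label{cor:colour}
Under the assumptions {\rm (H1)} and {\rm (H2)} there exist an integer $s$ with
$k\le s\le k'$ and disjoint stable sets $C_1,\dots,C_s$ of $D$ such that
\begin{itemize}
\item every $C_j$ meets every path of $\cQ$;
\item $R\subset C_1\cup\dots\cup C_s$;
\item if $uv\in H$, $u\in C_a$ and $v\in C_b$, then $a<b$.
\end{itemize}
\end{cor}
\begin{proof}
Let $z$ be the potential from Theorem \ref{thm:main} and let $s=z(\tau)$. Let
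$C_j$ be the set of $z$-active vertices of colour $j$. These sets are stable,
because $z$ has no conflicts. Along a path of $\cQ$ the potential goes from $0$ to
$s$ and increases by at most one at each vertex. So for $1\le j\le s$ the first
vertex $v$ of the path with $z(v^+)\ge j$ belongs to $C_j$. Every $v\in R$ is
active, and $1\le z(v^+)\le s$. For $uv\in H$ one has $z(u^+)\le z(v^-)<z(v^+)$.
\end{proof}

\begin{rem}
Assumption {\rm (H2)} enters only through \eqref{eq:bounds}. In the proof of
Theorem \ref{thm:main} it leaves two cases for the colour of a conflict: it is
either $i-2$ or at least $i-1$. On a cyclic path with $k+3$ vertices the lowest
colour would be $i-3$. A conflict of the intermediate colour $i-2$ need not
produce rigid arcs, and our argument does not cover this case.
\end{rem}

\section{Path partitions}\label{sec:part}
In this section we derive (H1) from the optimality of the given paths and prove
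Theorem \ref{thm:A}.

\subsection{Flows}
The next lemma is the usual duality argument for acyclic digraphs (see
\cite{F,BH2,LSY}). We include a proof adapted to our notation. It uses one
standard fact \cite[Chapter 8]{S}: if a directed graph with integer gains has no
cycle of positive gain, then there is an integer function $x$ on its nodes such
that $x(q)\ge x(p)+g$ for every edge $p\to q$ of gain $g$.

\begin{lem}\label{lem:flow}
Let $k'=k$ and assume that $\cQ$ maximizes $\sum_{Q\in\cQ}(|Q|-k)$ among all packs
of $D$. Then {\rm (H1)} holds.
\end{lem}
\begin{proof}
Let $A$ be admissible. Consider the network on the nodes $\sigma$, $\tau$,
$v^\pm$, taken without the identifications \eqref{eq:ident}. It has edges
$v^-\to v^+$ of capacity $1$ and gain $1$ for $v\in V$. The remaining edges have
infinite capacity. They are the edges $\sigma\to v^-$ and $v^+\to\tau$ for
$v\in V$ and $u^+\to v^-$ for $uv\in A$, all of gain $0$, and the return edge
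$\tau\to\sigma$ of gain $-k$.

Since $A$ is acyclic, every cycle of the network uses the return edge. So integer
circulations correspond to packs $\cQ'$ in $(V,A)$, and the gain of such a
circulation is $\sum_{Q\in\cQ'}(|Q|-k)$. The circulation of $\cQ$ has maximal
gain. Its residual graph consists of all unsaturated edges and of the reverses,
with opposite gains, of all edges carrying flow. This graph has no cycle of
positive gain, since otherwise we could send one more unit along that cycle.

Let $x$ be the function given by the fact quoted above, normalized by
$x(\sigma)=0$. The edges of infinite capacity give
\[
0\le x(v^-),\quad x(v^+)\le x(\tau)\le k\quad (v\in V),\qquad
x(u^+)\le x(v^-)\quad (uv\in A),
\]
with equality for the edges carrying flow. Hence $x$ respects \eqref{eq:ident},
and $x(\tau)=k$ if $\cQ$ is nonempty. If $\cQ$ is empty, we raise $x(\tau)$ to
$k$. The edges of capacity one give $x(v^+)\le x(v^-)+1$ for $v\notin R$ and
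$x(v^+)\ge x(v^-)+1$ for $v\in R$. After lowering $x(v^+)$ to $x(v^-)+1$ for all
$v\in R$ we obtain an $A$-potential.
\end{proof}

\subsection{Orthogonal colourings}
\begin{proof}[Proof of Theorem \ref{thm:A}]
From every cycle of length two we delete one arc which does not belong to a path
of $\cP$. This does not change the stable sets, and it preserves both the
optimality of $\cP$ and the assumption on its paths. So we may assume that $D$
has no cycles of length two.

Let $\cQ$ consist of the paths of $\cP$ with more than $k$ vertices, let $H$ be
the set of arcs of the other paths and let $k'=k$. Then (H2) holds. Any pack
$\cQ'$ extends by one-vertex paths to a partition of $k$-norm at most
\[
|V|-\sum_{Q\in\cQ'}(|Q|-k).
\]
For $\cQ'=\cQ$ this number equals the $k$-norm of $\cP$. Hence $\cQ$ satisfies the
assumption of Lemma \ref{lem:flow}, and (H1) holds as well.

Corollary \ref{cor:colour} gives disjoint stable sets $C_1,\dots,C_k$. Every path
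of $\cQ$ meets all of them. Every other path $P\in\cP$ is covered by these sets,
and the colours strictly increase along it. So $P$ meets exactly $|P|$ of them.
\end{proof}

\begin{example}\label{ex:scope}
Let $k=3$ and let $D_0$ be any digraph with vertices $c_1,\dots,c_m$. Using new
vertices, extend every $c_i$ to a path $a_ib_ic_id_ie_i$, and add one isolated
vertex. These $m+1$ paths form a partition $\cP$ of the resulting digraph $D$, of
$3$-norm $3m+1$. Give the vertices $c_i$ weight $-1$ and all other vertices weight
$1$. The total weight is $3m+1$, and every path $P$ of $D$ has weight at most
$\min(|P|,3)$. Hence $\cP$ is $3$-optimal and Theorem \ref{thm:A} applies. Thus
the assumption of the theorem does not bound $\lambda(D)$ and does not exclude
any induced subdigraph.
\end{example}

\section{Path packs}\label{sec:pack}
For packs the number of paths is prescribed, while the number of colours is free.
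This corresponds to $k'=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $m$ be the number of paths of $\cQ$ and let $R=V\setminus V(\cQ)$. If $R$ is
empty, then the colouring by one-vertex classes is orthogonal to $\cQ$. Otherwise
let $H$ be the set of arcs of a longest path $y_1\dots y_k$ of $D[R]$ and let
$k'=\infty$. As before, we remove one arc from every cycle of length two, keeping
the arcs of $\cQ$ and $H$. This preserves the assumptions of the theorem, so (H2)
holds.

To verify (H1), let $A$ be admissible and take the network from the proof of
Lemma \ref{lem:flow} without the return edge. Its integer flows of value $m$ from
$\sigma$ to $\tau$ correspond to packs of $m$ paths in $(V,A)$. The gain of such a
flow is the number of covered vertices, so the flow of $\cQ$ has maximal gain.
Hence its residual graph has no cycle of positive gain. The argument of Lemma
\ref{lem:flow} gives an integer function $x$ with $x(\sigma)=0$ which respects
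\eqref{eq:ident} and satisfies all the inequalities of an $A$-potential, except
possibly $x(\tau)\ge k$. This one holds too, because $H\subset A$ implies
\[
x(\tau)\ge x(y_k^+)\ge x(y_1^-)+k\ge k.
\]

Let $C_1,\dots,C_s$ be the stable sets from Corollary \ref{cor:colour}. Each of
them meets all $m$ paths of $\cQ$. Every remaining vertex lies on a path of $\cQ$,
and we make it a colour class of its own. The resulting proper colouring is
orthogonal to $\cQ$.
\end{proof}

\begin{cor}
Every optimal pack whose paths have at most three vertices has an orthogonal
proper colouring.
\end{cor}
\begin{proof}
If the pack covers $V$, we use one-vertex classes. Otherwise Theorem \ref{thm:B}
applies, since $k\ge 1$.
\end{proof}

\end{document}
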